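\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,booktabs,framed}
\usepackage[hidelinks]{hyperref}
\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sharenumber=theorem]{lemma}
\declaretheorem[sharenumber=theorem]{corollary}
\declaretheorem[style=definition,sharenumber=theorem]{definition}
\newcommand{\C}{\mathcal C}
\newcommand{\Hy}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathbf F}
\newcommand{\Mp}{M_{\mathrm{prop}}}
\DeclareMathOperator{\Ldim}{Ldim}
\DeclareMathOperator{\Hel}{Hel}
\DeclareMathOperator{\MB}{MB}

\title{On the Price of the Helly Number in Proper Learning\\ from Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two parameters govern learning from equivalence queries: the
\emph{Littlestone dimension}~$L$ and the \emph{dual Helly number}~$K$.
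Hanneke, Livni, and Moran [\emph{COLT 2021}] proved that $O(LK\log K)$
queries always suffice, while the hardest known classes need $\Omega(LK)$.
We close this gap. The logarithm is necessary, and for $L\ge2$ the worst
case is $(1+o(1))(L-1)K\ln K$ as $K\to\infty$. Our main result is that the
logarithm is needed even for \emph{proper} learning, where hypotheses and
targets come from the same class. There, the worst case is
$\Theta(LK\log K)$ whenever $L\ge\log_2K$, and it is $(1+o(1))LK\ln K$ when
$K$ and $L/\log K$ both grow. We also prove lower bounds of the same order
for randomized learners, and we show that the known margin bound for voting
predictors is optimal.
\end{abstract}

\section{Introduction}

Learning from equivalence queries is one of the oldest models of
computational learning theory~\cite{Ang88}. A target is hidden in a known
class $\C$ of Boolean functions. In each round, the learner proposes a
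hypothesis from a class $\Hy$ and receives a point on which it is wrong.
The optimal number $\MB(\C,\Hy)$ of such counterexamples is also the optimal
mistake bound for learning $\C$ online with predictors from
$\Hy$~\cite{Lit88}. The case $\Hy=\C$ is called \emph{proper} learning.

There are two classical reasons why $\MB(\C,\Hy)$ can be large. The first is
a lack of information. Even with unrestricted hypotheses, the number of
mistakes is the \emph{Littlestone dimension} $L$ of $\C$. The second is a
lack of good hypotheses. A set of labeled examples may contradict every
member of $\Hy$, although each small subset is consistent with some target.
The adversary can then answer from this set for many rounds. This effect is
measured by the \emph{dual Helly number} $K$, also known as the strong
consistency dimension~\cite{BCGS02,BHMZ20}.

Chase and Freitag~\cite{CF20} showed that there is no third reason, by
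proving $\MB(\C,\Hy)\le K^L$. Hanneke, Livni, and Moran~\cite{HLM21} improved
this to $O(LK\log K)$. They also noted that some classes require
$\Omega(LK)$ mistakes, which left the worst case open up to a factor of
$\log K$. We determine on which side of this gap the truth lies.

\subsection{New Results}

Let $M(L,K)$ be the largest value of $\MB(\C,\Hy)$ over all pairs with
Littlestone dimension at most $L$ and dual Helly number at most $K$. Let
$\Mp(L,K)$ be the same maximum under the restriction $\Hy=\C$.

\paragraph*{Contribution 1: The Worst Case, with Its Leading Constant}
We show that $M(L,K)=\Theta(LK\log K)$ for all $L,K\ge2$. For prime powers
$K$, we obtain the estimate
\[
  M(L,K)=(L-1)K\ln K\pm O(K+L\log K).
\]
In particular, the logarithm first appears at Littlestone dimension two.

\paragraph*{Contribution 2: Proper Learning}
The hypothesis class in the first result is much more complex than the
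class of targets. In the proper setting, every hypothesis counts towards the
Littlestone dimension, so a different construction is needed. We prove
\[
  \Mp(L,K)=\Omega\bigl(LK\cdot\min\{L,\log K\}\bigr).
\]
This matches the upper bound whenever $L\ge\log_2K$. Hence every bound of
the form $L\cdot g(K)$ for proper learning has $g(K)=\Omega(K\log K)$. When
$K$ and $L/\log K$ are large, we match the leading constant as well. We do
not determine $\Mp(L,K)$ for $L=o(\log K)$, where our lower bound is
$\Omega(KL^2)$.

\paragraph*{Contribution 3: Votes and Randomization}
In \cite{HLM21} it is also shown that a learner who predicts by votes of
concepts can limit the number of rounds with error above $\varepsilon$ to
$O((L/\varepsilon)\log(1/\varepsilon))$. We prove that this is optimal for
every $L\ge2$. We also show that private randomness does not remove the
factor $\log K$ from the number of equivalence queries.

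\subsection{Related Work}

\paragraph*{Historical Overview}
Angluin's approximate fingerprints~\cite{Ang90} and the certificates of
Hellerstein et al.~\cite{HPRW96} are early combinatorial tools for query
complexity. Balc\'azar et al.~\cite{BCGS02} introduced the strong
consistency dimension and used it to handle finite classes.
Table~\ref{tab:history} lists the general bounds. Our adversaries are of the
fingerprint type: each of their answers eliminates few targets.

\begin{table}[t]
\centering
\begin{tabular}{clll}
\toprule
Year & Mistake bound & Reference & Scope\\
\midrule
1988 & $\ge L$ & Littlestone~\cite{Lit88} & every pair\\
2002 & $\ge K-1$ and $\le K\ln|\C|$ & Balc\'azar et al.~\cite{BCGS02} & finite classes\\
2020 & $\le K^L$ & Chase, Freitag~\cite{CF20} & every pair\\
2021 & $O(LK\log K)$ & Hanneke et al.~\cite{HLM21} & every pair\\
     & $\Omega(LK)$ & recorded in \cite{HLM21} & worst case\\
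\midrule
2026 & $(1+o(1))(L-1)K\ln K$ & This paper & worst case, $L\ge2$\\
     & $\Theta(LK\log K)$ & This paper & proper worst case, $L\ge\log_2K$\\
\bottomrule
\end{tabular}
\caption{Bounds on $\MB(\C,\Hy)$ in terms of $L$ and $K$.}
\label{tab:history}
\end{table}

\paragraph*{Connection to Bandit Feedback}
In online learning with $k$ labels and bandit feedback, the learner is told
only whether its guess was right. Auer and Long~\cite{AL99} showed that this
costs a factor of $O(k\log k)$ in the mistake bound. Long~\cite{Lon20}, with
a correction by Geneson~\cite{Gen21}, determined the factor to be
$(1+o(1))k\ln k$; see also \cite{GT24}. Their hard class consists of linear
forms over a prime field, and their analysis uses pairwise independence.

We use the same class for Contribution~1. The link is
Lemma~\ref{lem:cube}: one can force every hypothesis to commit to one of $K$
labels at each input, while keeping the dual Helly number at most $K$. Given
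this link, their result already implies that the logarithm cannot be removed
for general pairs. We give a direct analysis, which yields the coefficient
$L-1$ and explicit error terms. The link does not produce proper classes.

\paragraph*{Connection to Weaker Adversaries}
For finite classes, the dependence on $K$ disappears if counterexamples are
random~\cite{AD17} or, more generally, symmetric in the hypothesis and the
target~\cite{BLMMN26}. It also disappears if each example is fixed before
the learner draws a random hypothesis. In that model, Chase and
Mehalel~\cite{CM26} proved an optimal bound of $O(L\log T)$ expected
mistakes in $T$ rounds. Our adversary is the classical one, who sees the
hypothesis and may return any counterexample.

\subsection{Techniques}

We summarize the arguments and state the main theorems.

\paragraph*{Weighted Subclasses and Linear Codes}
The upper bound follows the approach of \cite{HLM21}. The learner takes a
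weighted vote among subclasses of $\C$. If no hypothesis realizes the vote,
it splits a subclass into at most $K$ pieces of smaller dimension, as in
\cite{CF20}. What we add is the accounting: giving weight $K^d$ to a
subclass of dimension $d$ leads to the optimal constant.

For the lower bound, the targets are the words of a linear code over an
alphabet of size $K$, and the hypotheses are all words. A counterexample
states that the target differs from the hypothesis in one position. This
eliminates about a $1/K$ fraction of the $K^L$ targets.

\begin{restatable}{theorem}{ThmPairs}\label{thm:pairs}
For all $L\ge1$ and $K\ge2$,
\[
  M(L,K)\le (K+2)(L-1)\ln K+K.
\]
If $K\ge8$ is a prime power, then also
\[
  M(L,K)\ge (K-4)\bigl((L-1)\ln K-8\bigr).
\]
Consequently, $M(L,K)=\Theta(LK\log K)$ for all $L,K\ge2$, and
$M(L,K)=(1+o(1))(L-1)K\ln K$ as $K\to\infty$, uniformly in $L\ge2$.
\end{restatable}

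\paragraph*{Trees of Short Codes}
To make such an example proper, we could declare all words to be targets.
For a code of length $r$, this raises the Littlestone dimension to $r$, and
the class becomes learnable with fewer than $rK$ mistakes. The logarithm is
lost.

We recover it by paying the cost $r$ only once. We arrange copies of the
code in a tree of depth $D$. A codeword lets the target continue to a child,
whereas an arbitrary word may occur only at the last node of its path. The
arbitrary words keep the dual Helly number at $K$. Since each target
contains only one of them, they add $r$ to the dimension, rather than $Dr$.
A random code of constant Littlestone dimension and length $r=O(\log K)$
then forces $\Omega(K\log K)$ mistakes on each level.

\begin{restatable}{theorem}{ThmProper}\label{thm:proper}
For all $L\ge1$ and $K\ge2$,
\[
  \Mp(L,K)\ge \tfrac1{450}\,LK\cdot\min\{L,\log_2K\}.
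\]
Moreover, $\Mp(L,K)=(1+o(1))LK\ln K$ as $K\to\infty$ and
$L/\log K\to\infty$. The lower bounds are attained by finite classes.
\end{restatable}

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} defines the parameters and explains how we view
codes as concept classes. Section~\ref{sec:upper} proves the upper bound.
Section~\ref{sec:lower} constructs the hard classes and completes the proofs
of both theorems. Section~\ref{sec:beyond} treats votes and randomized
learners, and Section~\ref{sec:conclusion} states what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $[r]=\{1,\dots,r\}$. A \emph{class} over a domain $X$ is a set of
functions $X\to\{0,1\}$. The classes $\C$ and $\Hy$ are always nonempty. An
\emph{example} is a pair $(x,y)\in X\times\{0,1\}$, and a function $h$ is
\emph{consistent} with it if $h(x)=y$. For a class $V$, let $V[x,y]$ be the
set of members consistent with $(x,y)$. A set of examples is
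\emph{$V$-realizable} if some member of $V$ is consistent with all of them.

\paragraph*{Mistake Bounds}
In each round, the learner chooses $h\in\Hy$ as a function of the past. The
adversary then presents an example, keeping the set of all examples
$\C$-realizable. The round is a \emph{mistake} if $h$ is not consistent with
the example. We write $\MB(\C,\Hy)$ for the least bound on the number of
mistakes that a learner can guarantee. For $\C\subseteq\Hy$, the optimal
number of equivalence queries is $\MB(\C,\Hy)+1$; see \cite{HLM21}.

\paragraph*{The Two Parameters}
By Littlestone's theorem~\cite{Lit88}, we may define the Littlestone
dimension as $\Ldim(V)=\MB(V,\{0,1\}^X)$, with $\Ldim(\emptyset)=-1$. It is
monotone under inclusion. We use two further facts from \cite{Lit88}. First,
$\Ldim(V)\le\log_2|V|$ for nonempty $V$. Second, every nonempty class $V$ of
finite dimension has a \emph{standard predictor} $f_V\colon X\to\{0,1\}$
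such that
\begin{equation}\label{eq:soa}
  \Ldim(V[x,y])<\Ldim(V)\qquad\text{whenever }y\ne f_V(x).
\end{equation}

\begin{definition}[Dual Helly number~\cite{HLM21}]
The \emph{dual Helly number} $\Hel(\C,\Hy)$ is the least $K\ge2$ such that
every set of examples that is not $\Hy$-realizable has a subset of size at
most $K$ that is not $\C$-realizable.
\end{definition}

The functions $M$ and $\Mp$ are nondecreasing in both arguments, and
$\Mp\le M$.

\paragraph*{Codes as Classes}
Let $\Sigma$ be an alphabet of size $K\ge2$ that contains the symbol $0$,
and let $I$ be a finite set of \emph{positions}. We identify a word
$z\in\Sigma^I$ with the function on $I\times\Sigma$ that maps $(i,a)$ to $1$
exactly if $z_i=a$. An example is thus a statement of the form $z_i=a$
(\emph{positive}) or $z_i\ne a$ (\emph{negative}). A \emph{code} is a
nonempty set of words.

\begin{lemma}\label{lem:cube}
Every code $W\subseteq\Sigma^I$ satisfies $\Hel(W,\Sigma^I)\le K$.
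\end{lemma}
\begin{proof}
If no word is consistent with a set of examples, then the examples exclude
all $K$ symbols at some position. For each symbol, keep one example that
excludes it. No word is consistent with the examples kept.
\end{proof}

\begin{lemma}\label{lem:codedim}
Let $W\subseteq\Sigma^I$ be a code and $m\ge1$. Suppose that at most $m$
codewords match any prescribed symbols on $s$ distinct positions. Then
$\Ldim(W)\le s+\lfloor\log_2m\rfloor$. In particular,
$\Ldim(\Sigma^I)\le|I|$.
\end{lemma}
\begin{proof}
Predict $1$ exactly on the positive examples seen so far. Every mistake
reveals the symbol at a new position. After $s$ mistakes, at most $m$
codewords remain, and they can be learned with $\lfloor\log_2m\rfloor$
further mistakes.
\end{proof}

\section{Learning Algorithm for Bounded Dual Helly Number}\label{sec:upper}

Fix a pair with $\Ldim(\C)\le L$ and $\Hel(\C,\Hy)\le K$, where $L\ge1$. We
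first describe the learner and its invariants, and then count its mistakes.

\subsection{The Algorithm and Its Invariants}

\begin{framed}
\noindent\textbf{Splitting Algorithm.}
The state is a list of nonempty subclasses of $\C$, which initially contains
only $\C$. A member $V$ has weight $K^{\Ldim(V)}$, and $Z$ denotes the total
weight. Empty classes are deleted as soon as they arise.
\begin{itemize}
\item \textbf{Voting Step:} Let $S$ be the set of examples $(x,y)$ such that
the members $V$ with $f_V(x)\ne y$ have total weight less than $Z/K$. If some
$h\in\Hy$ is consistent with $S$, use $h$ until it makes a mistake, and go to
the Update Step. Otherwise, go to the Splitting Step.
\item \textbf{Splitting Step:} Choose $S'\subseteq S$ of size at most $K$
that is not $\C$-realizable, and a member $V$ such that $f_V$ is consistent
with $S'$. Replace $V$ by the classes $V[x,1-y]$ for $(x,y)\in S'$. Return to
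the Voting Step.
\item \textbf{Update Step:} Let $(x,y)$ be the example that caused the
mistake. Replace every member $V$ by $V[x,y]$. Return to the Voting Step.
\end{itemize}
\end{framed}

\begin{lemma}\label{lem:invariants}
The Splitting Algorithm has the following properties.
\begin{enumerate}
\item \textnormal{\textbf{(Covering)}} Every concept consistent with the past
examples lies in some member of the list. In particular, $Z$ is a positive
integer.
\item \textnormal{\textbf{(Splitting)}} Every Splitting Step can be carried
out and does not increase $Z$. Only finitely many of them occur between two
rounds.
\item \textnormal{\textbf{(Progress)}} Every Update Step multiplies $Z$ by at
most $e^{-1/(K+2)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{(Covering.)} The Update Step removes only inconsistent concepts. In
the Splitting Step, every concept of $V$ contradicts some example of $S'$,
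so the new classes cover $V$.

\textbf{(Splitting.)} The set $S'$ exists because $\Hel(\C,\Hy)\le K$. The
members whose standard predictor contradicts some example of $S'$ have total
weight less than $K\cdot Z/K=Z$. Hence a suitable $V$ exists. By
\eqref{eq:soa}, it is replaced by at most $K$ classes of smaller dimension.
So $Z$ does not increase, and the nonnegative integer
$\sum_V(K+1)^{\Ldim(V)}$ strictly decreases.

\textbf{(Progress.)} The hypothesis is consistent with $S$, so the example
$(x,y)$ is not in $S$. Thus the members with $f_V(x)\ne y$ have total weight
at least $Z/K$. By \eqref{eq:soa}, each of them loses at least a fraction
$1-1/K$ of its weight. No member gains weight. Therefore $Z$ loses at least a
fraction $(K-1)/K^2\ge1/(K+2)$.
\end{proof}

\subsection{Overall Mistake Bound}

\begin{corollary}\label{cor:upper}
The Splitting Algorithm makes at most $(K+2)(L-1)\ln K+K$ mistakes.
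\end{corollary}
\begin{proof}
Initially $Z\le K^L$. By Lemma~\ref{lem:invariants}, we have $Z\le K$ after
$\lceil(K+2)(L-1)\ln K\rceil$ mistakes. Every further mistake decreases the
positive integer $Z$, so at most $K-1$ more can occur.
\end{proof}

\section{Hard Classes of Bounded Dual Helly Number}\label{sec:lower}

All adversaries in this section use the same move. To \emph{reject} a
hypothesis $g\in\Sigma^I$ at position $i$ means to present the example
$z_i\ne g_i$. This is always a mistake for the learner, so the only task is
to keep some target consistent.

\subsection{Linear Codes and General Pairs}

Let $q$ be a prime power and $\ell\ge1$. Let $\Phi$ contain one
representative of each nonzero linear form on $\F_q^\ell$ up to scaling, so
$|\Phi|=(q^\ell-1)/(q-1)$. We use $\Phi$ as the set of positions and define
\[
  W_{q,\ell}=\bigl\{(\varphi(p))_{\varphi\in\Phi}\bigm| p\in\F_q^\ell\bigr\}.
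\]
We identify each codeword with its point $p$.

\begin{lemma}\label{lem:lineardim}
We have $\Ldim(W_{q,\ell})\le\ell$.
\end{lemma}
\begin{proof}
Predict $1$ on $(\varphi,a)$ exactly if the positive examples seen so far
imply $\varphi(p)=a$. Every mistake is a positive example whose form is
linearly independent of the earlier ones.
\end{proof}

The adversary needs a position that splits the surviving points evenly.

\begin{lemma}\label{lem:balanced}
For every set of $N\ge1$ points in $\F_q^\ell$, there is $\varphi\in\Phi$
such that any $b$ fibers of $\varphi$ together contain at most
$bN/q+\sqrt{bN}$ of the points.
\end{lemma}
\begin{proof}
Choose $\varphi$ uniformly, and let $N_a$ count the given points with
$\varphi(p)=a$. Two distinct points lie in the same fiber with probability
$(q^{\ell-1}-1)/(q^\ell-1)\le1/q$. So some $\varphi$ satisfies
$\sum_aN_a^2\le N+N^2/q$, which means $\sum_a(N_a-N/q)^2\le N$. The claim
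follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $q\ge8$. Against any learner with hypotheses in $\F_q^\Phi$, the
adversary can reject the hypothesis in at least
$(q-4)((\ell-1)\ln q-8)$ rounds while keeping the examples
$W_{q,\ell}$-realizable.
\end{lemma}
\begin{proof}
Set $n_0=q^\ell$ and $\delta_j=(q/n_j)^{1/3}$. As long as $\delta_j\le1/8$,
define
\[
  b_j=\lceil\delta_jq\rceil,\qquad \beta_j=b_j/q,\qquad
  n_{j+1}=n_j(1-\beta_j-\beta_j^2).
\]
Then $\delta_j\le\beta_j\le\delta_j+1/q\le1/4$. Since $\beta_j\ge1/q$, there
is a first index $J$ with $\delta_J>1/8$, that is, with $n_J<512q$. If $J=0$,
the claimed bound is negative. So assume $J\ge1$.

The adversary plays phases $j=0,\dots,J-1$. Suppose that $N\ge n_j$ points
are consistent at the start of phase $j$. The adversary applies
Lemma~\ref{lem:balanced} to them and rejects the next $b_j$ hypotheses at the
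resulting position. We have $b_j/N\le\beta_j\delta_j^3\le\beta_j^4$. Hence at
least $N(1-\beta_j-\beta_j^2)\ge n_{j+1}>0$ points survive the phase.

It remains to bound the number of rounds $T=\sum_{j<J}b_j$. For
$0<\beta\le1/4$,
\[
  -\ln(1-\beta-\beta^2)\le\frac{\beta(1+\beta)}{1-5\beta/4}\le\beta(1+4\beta).
\]
Summing over the phases and using $\beta_j\le\delta_j+1/q$ gives
\[
  (\ell-1)\ln q-\ln512\le\ln\frac{n_0}{n_J}
  \le\frac Tq\Bigl(1+\frac4q\Bigr)+4\sum_{j<J}\beta_j\delta_j.
\]
Moreover,
$\delta_{j+1}\ge\delta_j(1-\beta_j)^{-1/3}\ge\delta_j+\beta_j\delta_j/3$, and
$\delta_J\le\frac18(16/11)^{1/3}<\frac17$. The last sum is therefore at most
$3/7$. Since $\ln512+12/7<8$, we obtain
\[
  T\ge\frac{q^2}{q+4}\bigl((\ell-1)\ln q-8\bigr).
\]
The lemma follows because $T\ge0$ and $q^2/(q+4)\ge q-4$.
\end{proof}

\ThmPairs*
\begin{proof}
The upper bound is Corollary~\ref{cor:upper}. For the lower bound, take
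$\C=W_{K,L}$ and $\Hy=\F_K^\Phi$, and apply
Lemmas~\ref{lem:cube}, \ref{lem:lineardim}, and~\ref{lem:linear}.

For general $K$, use the largest prime $q\le K$. The prime number theorem
gives $q=(1-o(1))K$, which proves the asymptotic formula. For bounded $K$, it
suffices to note that $M(L,2)\ge L$, as the class of all Boolean functions on
$L$ points shows.
\end{proof}

\subsection{Short Codes}

For proper learning, the length of the code will enter the Littlestone
dimension. We therefore replace the linear code by a much shorter one, on
which the adversary can use every position.

\begin{definition}[Evasive code]
A code $W\subseteq\Sigma^r$ is \emph{$b$-evasive} if for all sets
$B_1,\dots,B_r\subseteq\Sigma$ of size at most $b$, some $w\in W$ satisfies
$w_i\notin B_i$ for all $i\in[r]$.
\end{definition}

\begin{lemma}\label{lem:short}
Let $\ell\ge3$, $1\le b<K$, and $1\le r\le K$ be integers with
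$(1-b/K)^r\ge K^{2-\ell}$. Then there is a $b$-evasive code
$W\subseteq\Sigma^r$ with
\[
  \Ldim(W)\le d_\ell:=\ell+1+\lfloor\log_2(2\ell+2)\rfloor.
\]
\end{lemma}
\begin{proof}
Sample $K^\ell$ words independently and uniformly, and let $W$ be the set of
sampled words. For fixed $B_1,\dots,B_r$, each sample avoids all these sets
with probability at least $K^{2-\ell}$. So no sample does with probability at
most $e^{-K^2}$. There are at most $2^{Kr}\le2^{K^2}$ choices of the sets.
Thus $W$ fails to be $b$-evasive with probability at most
$(2/e)^{K^2}<1/2$.

There are at most $(rK)^{\ell+1}\le K^{2\ell+2}$ ways to prescribe symbols on
$\ell+1$ distinct positions. The probability that one of these patterns is
matched by at least $2\ell+3$ samples is at most
\[
  K^{2\ell+2}\bigl(K^\ell\cdot K^{-(\ell+1)}\bigr)^{2\ell+3}=1/K\le1/2.
\]
Hence some outcome avoids both events. Apply Lemma~\ref{lem:codedim} with
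$s=\ell+1$ and $m=2\ell+2$.
\end{proof}

\subsection{From Codes to Proper Classes}

Let $W\subseteq\Sigma^r$ be a code and $D\ge1$. A \emph{node} is a sequence
of fewer than $D$ codewords, and the \emph{root} is the empty sequence. We
consider words whose positions are the pairs $(u,i)$ with $u$ a node and
$i\in[r]$. Such a word consists of one \emph{block} from $\Sigma^r$ for each
node. Every example concerns the block of a single node.

\begin{definition}[Tree class]
For a node $v=(w^1,\dots,w^j)$ and an arbitrary $z\in\Sigma^r$, let $t_{v,z}$
be the word whose block at a node $u$ is
\[
  \begin{cases}
    w^{k+1}&\text{if }u=(w^1,\dots,w^k)\text{ with }0\le k<j,\\
    z&\text{if }u=v,\\
    0^r&\text{if }u\text{ is not a prefix of }v.
  \end{cases}
\]
The \emph{tree class} $\T(W,D)$ is the set of all words $t_{v,z}$.
\end{definition}

We abbreviate $\T=\T(W,D)$. The all-zero word belongs to $\T$. Call an
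example \emph{active} if the all-zero word contradicts it. The next two
proofs rely on one observation:
\begin{equation}\label{eq:active}
  \text{if $t_{v,z}$ is consistent with an active example at $u$, then $u$
  is a prefix of $v$.}
\end{equation}

\begin{lemma}\label{lem:treehelly}
We have $\Hel(\T,\T)\le K$.
\end{lemma}
\begin{proof}
Let $S$ be a set of examples whose subsets of size at most $K$ are all
$\T$-realizable. We show that $S$ is $\T$-realizable. If $S$ has no active
example, the all-zero word realizes it. Otherwise, choose an active example
$e\in S$ whose node $v$ is as long as possible. By Lemma~\ref{lem:cube},
applied to the code $\Sigma^r$, some block $z$ is consistent with all
examples of $S$ at $v$.

We claim that $t_{v,z}$ is also consistent with every $e'\in S$ at a node
$u\ne v$. Since $K\ge2$, some word $t_{v',z'}$ is consistent with both $e$
and $e'$. By \eqref{eq:active}, the node $v$ is a prefix of $v'$.

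If $u$ is a proper prefix of $v$, then $t_{v,z}$ and $t_{v',z'}$ have the
same block at $u$, and the claim follows. Suppose that $u$ is not a prefix of
$v$. If $e'$ were active, then $u$ would be a prefix of $v'$ that is no longer
than $v$, and hence a prefix of $v$. So $e'$ is not active. The block of
$t_{v,z}$ at $u$ is zero, and the claim follows again.
\end{proof}

\begin{lemma}\label{lem:treedim}
If $\Ldim(W)\le d$, then $\Ldim(\T)\le D(d+1)+r$.
\end{lemma}
\begin{proof}
We first define a \emph{local learner} for a single block. It runs an optimal
learner for $W$, predicting arbitrarily once the examples are no longer
$W$-realizable. After $d+1$ mistakes, it switches to an optimal learner for
$\Sigma^r$. It makes at most $d$ mistakes if the block is in $W$. By
Lemma~\ref{lem:codedim}, it makes at most $d+1+r$ mistakes on any block.

Now let the target be $t_{v,z}$. The learner for $\T$ stores a prefix $u$ of
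$v$, starting with the root. At proper prefixes of $u$, it reads the correct
blocks from $u$. At $u$, it uses the local learner, which is restarted
whenever $u$ changes. At all other nodes, it predicts the zero block.

A mistake at a node $u'$ of the last kind is an active example. By
\eqref{eq:active}, the node $u'$ is a prefix of $v$, and it is longer than
$u$. The learner then replaces $u$ by $u'$. Each stored node other than $v$
carries a codeword, so it accounts for at most $d$ local mistakes and one
move. There are at most $D-1$ such nodes. The node $v$ accounts for at most
$d+1+r$ mistakes.
\end{proof}

\begin{lemma}\label{lem:treemistakes}
If $W$ is $b$-evasive, then $\MB(\T,\T)\ge Drb$.
\end{lemma}
\begin{proof}
The adversary plays $D$ phases, starting at the root. In a phase at node $u$,
it goes through $i=1,\dots,r$ and rejects the next $b$ hypotheses at position
$(u,i)$. At the end of the phase, at most $b$ symbols are excluded at each
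position. So some codeword $w$ is consistent with all examples of the phase.
Unless this was the last phase, the adversary appends $w$ to $u$ and
continues there.

Let $w^1,\dots,w^D$ be the chosen codewords. The word $t_{v,z}$ with
$v=(w^1,\dots,w^{D-1})$ and $z=w^D$ is consistent with all $Drb$ examples,
and each of them was a mistake.
\end{proof}

It remains to choose the parameters.

\ThmProper*
\begin{proof}
If $L<16$, take the class $\Sigma^1$ of $K$ singletons. It has Littlestone
dimension $1$ and dual Helly number at most $K$. The adversary can reject
$K-1\ge K/2\ge KL^2/450$ hypotheses.

If $L\ge16$, set
\[
  \ell=3,\qquad b=\lfloor K/2\rfloor,\qquad
  r=\min\{\lfloor L/2\rfloor,\lfloor\log_2K\rfloor\},\qquad
  D=\lfloor L/16\rfloor.
\]
We have $(1-b/K)^r\ge2^{-r}\ge1/K$. So Lemma~\ref{lem:short} gives a
$b$-evasive code $W$ of Littlestone dimension at most $d_3=7$. By
Lemmas~\ref{lem:treehelly} and~\ref{lem:treedim}, the class $\T(W,D)$ has
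dual Helly number at most $K$ and Littlestone dimension at most $8D+r\le L$.
Lemma~\ref{lem:treemistakes} yields
\[
  \Mp(L,K)\ge Drb\ge\frac L{32}\cdot\frac{\min\{L,\log_2K\}}3\cdot\frac K3.
\]
This proves the first statement.

For the second statement, the upper bound follows from
Corollary~\ref{cor:upper}. For the lower bound, fix $\ell\ge3$ and set
\[
  b=\lfloor K/\ell\rfloor,\qquad
  r=\lfloor(\ell-1)(\ell-2)\ln K\rfloor,\qquad
  D=\Bigl\lfloor\frac{L-r}{d_\ell+1}\Bigr\rfloor.
\]
When $K$ and $L/\log K$ are large enough, we have $b,D\ge1$ and
$1\le r\le K$. Furthermore,
\[
  (1-b/K)^r\ge(1-1/\ell)^r\ge e^{-r/(\ell-1)}\ge K^{2-\ell}.
\]
The same four lemmas give
\[
  \Mp(L,K)\ge Drb=(1-o(1))\,\frac{(\ell-1)(\ell-2)}{\ell(d_\ell+1)}\,LK\ln K.
\]
This holds for every fixed $\ell$. As $d_\ell=\ell+O(\log\ell)$, the fraction
tends to $1$ when $\ell\to\infty$.
\end{proof}

\section{Beyond Deterministic Hypotheses}\label{sec:beyond}

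We consider two ways to give the learner more freedom. Neither of them
removes the logarithm.

\subsection{Voting Predictors}

A \emph{voting learner} chooses in each round a distribution over $\C$, as a
function of the past. Its \emph{error} in that round is the mass of the
concepts that contradict the example. For $0<\varepsilon<1/2$, there is a
voting learner whose error exceeds $\varepsilon$ in only
$O((L/\varepsilon)\log(1/\varepsilon))$ rounds~\cite[Section~2.2]{HLM21}.

\begin{corollary}
For all $L\ge2$ and all small enough $\varepsilon>0$, there is a class of
Littlestone dimension at most $L$ on which every voting learner can be forced
to have error above $\varepsilon$ in at least
$(1-o(1))(L-1)\varepsilon^{-1}\ln(1/\varepsilon)$ rounds, as
$\varepsilon\to0$.
\end{corollary}
\begin{proof}
Let $q$ be the largest prime below $1/\varepsilon$, and take $W_{q,L}$. Given
the learner's distribution, let $g\in\F_q^\Phi$ have a most likely symbol at
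each position. An example that rejects $g$ causes error at least
$1/q>\varepsilon$. Apply Lemma~\ref{lem:linear} to the hypotheses $g$.
\end{proof}

\subsection{Randomized Equivalence Queries}

Now the target is fixed in advance and the learner has private randomness. A
\emph{teacher}, who knows the target and may also use randomness, sees each
hypothesis and returns a counterexample if there is one. The adversaries of
Section~\ref{sec:lower} do not apply, since they choose the target last.

\begin{theorem}\label{thm:random}
Let $K$ be large enough and $L\ge4$. There are a teacher and a pair with
Littlestone dimension at most $L$ and dual Helly number at most $K$ such that
every randomized learner receives, for some target, at least
$(1-o(1))(L-3)K\ln K$ counterexamples in expectation, as $K\to\infty$. If
$L\ge4K^3$, a lower bound of $\Omega(LK\log K)$ holds with $\Hy=\C$.
\end{theorem}

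For $g\in\F_q^\Phi$ and $p\in\F_q^\ell$, let $\alpha_g(p)$ be the fraction of
positions at which $g$ agrees with the codeword of $p$. Set
$\theta=(1+1/\ln q)/q$, and say that $g$ \emph{exposes} $p$ if
$\alpha_g(p)>\theta$. For large $q$, a correct hypothesis exposes the target.
Our teacher rejects $g$ at a uniformly random position where it is wrong.

\begin{lemma}\label{lem:expose}
Let $\ell\ge4$ and let $p$ be uniform. For every deterministic learner, the
expected number of hypotheses that precede the first exposing one is at least
$(1-o(1))(\ell-3)q\ln q$ as $q\to\infty$, uniformly in $\ell$.
\end{lemma}
\begin{proof}
The values $\varphi(p)$ for $\varphi\in\Phi$ are uniform and pairwise
independent. Hence, for every $g$,
\[
  \sum_p\bigl(\alpha_g(p)-1/q\bigr)^2\le\frac{q^\ell}{q|\Phi|}\le1.
\]
So every hypothesis exposes at most $(q\ln q)^2$ points.

A sequence $\tau\in\Phi^t$ of rejected positions determines the first $t+1$
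hypotheses. Fix a point $p$ that is exposed by none of the first $t$ of them.
Given $p$, the teacher produces $\tau$ with probability at most
$((1-\theta)|\Phi|)^{-t}$. We sum over $\tau$ and over the points exposed by
the last hypothesis. This shows that hypothesis $t+1$ is the first exposing
one with probability at most $(q\ln q)^2q^{-\ell}(1-\theta)^{-t}$.

We have $\sum_{t<T}(1-\theta)^{-t}\le q(1-\theta)^{-T}$. So one of the first
$T$ hypotheses exposes $p$ with probability at most
\[
  q^{3-\ell}(\ln q)^2\exp\Bigl(\frac{\theta T}{1-\theta}\Bigr).
\]
For $T=\lfloor\frac{1-\theta}\theta((\ell-3)\ln q-3\ln\ln q)\rfloor$, this is
at most $1/\ln q$. The expectation is thus at least $(1-1/\ln q)T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $q$ be the largest prime not exceeding $K$. We choose the target at
random, so by averaging it suffices to treat deterministic learners. The
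first statement is Lemma~\ref{lem:expose} for the pair
$(W_{q,L},\F_q^\Phi)$.

For the second statement, take $\T(W_{q,4},D)$ with $D=\lfloor L/10\rfloor$.
The code has length at most $2q^3\le L/2$. By
Lemmas~\ref{lem:lineardim}, \ref{lem:treehelly}, and~\ref{lem:treedim}, the
class has dual Helly number at most $K$ and Littlestone dimension at most
$5D+L/2\le L$. Choose independent uniform codewords $w^1,\dots,w^D$. The
target is $t_{v,z}$ with $v=(w^1,\dots,w^{D-1})$ and $z=w^D$.

The teacher plays $D$ phases. In phase $j$, it inspects the block of the
hypothesis at the node $(w^1,\dots,w^{j-1})$. If this block does not expose
$w^j$, the teacher rejects it at a random wrong position. Otherwise, the
teacher passes the same hypothesis to the next phase. After the last phase,
it answers arbitrarily.

Conditioned on $w^1,\dots,w^{j-1}$ and on the earlier phases, the word $w^j$
is uniform. By Lemma~\ref{lem:expose}, each phase contributes at least
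$(1-o(1))q\ln q$ counterexamples in expectation.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The bound $O(LK\log K)$ of Hanneke, Livni, and Moran is optimal for all
$L,K\ge2$. It stays optimal for proper learning as soon as $L\ge\log_2K$, and
for large parameters we have determined the leading constant in both
settings.

One range remains open. For proper learning with $L=o(\log K)$, the worst
case lies between $\Omega(KL^2)$ and $O(LK\log K)$. Our construction stops
there because the class contains all $K^r$ blocks at the root, which forces
$L\ge r$. We do not know whether such a cost is inherent. Is
$\Mp(L,K)=O(KL^2)$? Even a bound that is linear in $K$ for every fixed $L$
would separate proper learning from learning with a general hypothesis class.

\begin{thebibliography}{99}

\bibitem{Ang88} D.~Angluin. Queries and concept learning.
\emph{Machine Learning} 2:319--342, 1988.

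\bibitem{Ang90} D.~Angluin. Negative results for equivalence queries.
\emph{Machine Learning} 5:121--150, 1990.

\bibitem{AD17} D.~Angluin and T.~Dohrn. The power of random counterexamples.
In \emph{ALT}, 2017.

\bibitem{AL99} P.~Auer and P.~M.~Long. Structural results about on-line
learning models with and without queries.
\emph{Machine Learning} 36:147--181, 1999.

\bibitem{BCGS02} J.~L.~Balc\'azar, J.~Castro, D.~Guijarro, and H.-U.~Simon.
The consistency dimension and distribution-dependent learning from queries.
\emph{Theoretical Computer Science} 288:197--215, 2002.

\bibitem{BHMZ20} O.~Bousquet, S.~Hanneke, S.~Moran, and N.~Zhivotovskiy.
Proper learning, Helly number, and an optimal SVM bound. In \emph{COLT}, 2020.

\bibitem{BLMMN26} M.~Braverman, R.~Livni, Y.~Mansour, S.~Moran, and K.~Nissim.
Learning from equivalence queries, revisited. arXiv:2604.04535, 2026.

\bibitem{CF20} H.~Chase and J.~Freitag. Bounds in query learning.
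In \emph{COLT}, 2020.

\bibitem{CM26} Z.~Chase and I.~Mehalel. Optimal randomized proper online
learning. arXiv:2609.21445, 2026.

\bibitem{Gen21} J.~Geneson. A note on the price of bandit feedback for
mistake-bounded online learning. \emph{Theoretical Computer Science} 874, 2021.

\bibitem{GT24} J.~Geneson and L.~Tang. Bounds on the price of feedback for
mistake-bounded online learning. Preprint, 2024.

\bibitem{HLM21} S.~Hanneke, R.~Livni, and S.~Moran. Online learning with
simple predictors and a combinatorial characterization of minimax in 0/1
games. In \emph{COLT}, 2021. arXiv:2102.01646.

\bibitem{HPRW96} L.~Hellerstein, K.~Pillaipakkamnatt, V.~Raghavan, and
D.~Wilkins. How many queries are needed to learn?
\emph{Journal of the ACM} 43:840--862, 1996.

\bibitem{Lit88} N.~Littlestone. Learning quickly when irrelevant attributes
abound: A new linear-threshold algorithm.
\emph{Machine Learning} 2:285--318, 1988.

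\bibitem{Lon20} P.~M.~Long. New bounds on the price of bandit feedback for
mistake-bounded online multiclass learning.
\emph{Theoretical Computer Science} 808, 2020.

\end{thebibliography}
\end{document}
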